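\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{The Optimal Edge-Isoperimetric Constant for Chamber Graphs of Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

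\begin{abstract}
Let $S$ be a set of at most half of the chambers of $n$ hyperplanes in general position in $\R^d$, of size $\sum_{i\le d}\binom ki$. Marc conjectured that $S$ has at least $\sum_{i\le d-1}\binom ki$ boundary edges, and proved this up to a constant factor for $d=3$. We determine the best possible factor, as $n\to\infty$, in every dimension $d\ge3$. It is $2^{-1/3}$ for $d=3$ and is asymptotic to $\sqrt{8/(\pi d)}$. We also show that the factor $1/(50\sqrt d)$ is valid for all $n$ and $d$, and that the edge expansion is always at least $\sqrt d/(11n)$. For sets of any given density we identify the asymptotically smallest boundary with the value of a variational problem, which we solve completely for $d=3$. All lower bounds hold for maximum classes of VC-dimension $d$.
\end{abstract}

\section{Introduction}

Consider $n\ge d$ affine hyperplanes in general position in $\R^d$. They cut the space into
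\[
N:=\Phi_d(n)\quad\text{chambers},\qquad\text{where}\quad \Phi_d(x):=\sum_{i=0}^d\binom xi .
\]
Joining two chambers whenever they have a common facet gives the \emph{chamber graph}. For a set $S$ of chambers, $\partial S$ denotes the set of edges with exactly one end in $S$. We ask how small $|\partial S|$ can be for given $n$, $d$ and $|S|$.

\subsection{Motivation}

Write $|S|=\Phi_d(k)$ with $k\ge d-1$ real. Marc \cite{Marc} showed that proper convex sets satisfy $|\partial S|\ge\Phi_{d-1}(k)$, conjectured the same for every $S$ with $|S|\le N/2$, and proved this for $d=2$. The main theorem of \cite{Marc} gives, for $d=3$ and each $D<1$, a constant $C(D)>0$ such that
\begin{equation}\label{eq:marc}
|\partial S|\ge C(D)\,\Phi_{d-1}(k)\qquad\text{whenever }|S|\le DN.
\end{equation}
The constant obtained there is less than $1/13$. One would like to have \eqref{eq:marc} in every dimension, with the best constant. The dependence on $d$ matters for sampling: the random walk on the chambers is most useful when $d$ is so large that they cannot be listed.

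\subsection{Related Work}

The closest work is \cite{Marc}, whose argument relies on angles in three-dimensional local configurations. We use only that the sign vectors of the chambers form a maximum class, as do the topes of a uniform affine oriented matroid \cite{GW}. Monomial bases for classes of bounded VC-dimension are a standard tool \cite{FP,ARS}, and so is bounding the number of edges by means of a down-set \cite{HLW}. To compare two bases we estimate ranks through orthogonal projections, an idea of Lubotzky and Zelmanov \cite{LZ}, after a rescaling of the kind used by Barthe \cite{Barthe} and Forster \cite{Forster}.

This leads to the common shadow of a uniform family and its complement. Iterated shadows of this kind were studied in the middle layer by Chau, Ellis and Tiba \cite{CET}. The question is also close to vertex-isoperimetry for $r$-sets \cite{BL}, where Christofides, Ellis and Keevash \cite{CEK} found the order $r^{-1/2}$ and showed that majority families attain it. Our Lemma~\ref{lem:slice} follows the pattern of their induction. Passing to a continuous problem with threshold sets as candidates follows Harper's treatment of Hamming graphs \cite{Harper}. Deriving concavity of an isoperimetric profile from the second variation goes back to Bavard and Pansu \cite{BP}.

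\subsection{Approach and main results}

We first replace a cut by two almost disjoint down-sets (Proposition~\ref{prop:compare}). This gives, for all $n\ge d\ge1$ and $|S|\le N/2$,
\[
|\partial S|\ge\frac{\Phi_{d-1}(k)}{50\sqrt d}\qquad\text{and}\qquad|\partial S|\ge\frac{\sqrt d}{11n}\,|S|;
\]
see Theorem~\ref{thm:uniform}. For fixed $d\ge3$ and $n\to\infty$ the replacement loses nothing. The smallest boundary at density $\alpha$ is asymptotic to $I_d(\alpha)\binom n{d-1}$, where $I_d$ is the profile of a problem on symmetric subsets of $[0,1]^d$. The matching arrangements come from Descartes' rule of signs. Hence the best asymptotic constant in \eqref{eq:marc} is $I_d(D)D^{1/d-1}$; see Theorem~\ref{thm:main}.

To evaluate $I_d$, define $p_j$ by $\Pr[\Bin(d,p_j)\ge j]=\alpha$, and put
\begin{equation}\label{eq:J}
J_d(\alpha):=\min_{1\le j\le d}\binom{d-1}{j-1}p_j^{\,j-1}(1-p_j)^{d-j}.
\end{equation}
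Theorem~\ref{thm:profile} shows that $I_3=J_3$ and that $I_d(\frac12)=J_d(\frac12)$ for every $d\ge3$. For large $d$, equality holds on all of $[e^{-d/50},1-e^{-d/50}]$, and $J_d/2\le I_d\le J_d$ holds everywhere. Thus the optimal asymptotic constant in Marc's conjecture is
\[
\kappa_d:=2^{1-1/d}J_d(\tfrac12),\qquad\text{which equals }\ 2^{2-d-1/d}\binom{d-1}{(d-1)/2}\ \text{ for odd }d.
\]
It is less than $1$ and asymptotic to $\sqrt{8/(\pi d)}$. In particular, both bounds of Theorem~\ref{thm:uniform} have the optimal dependence on $d$.

\section{Preliminaries and basic lemmas}

\begin{defi}
A set $\cC\subseteq\{0,1\}^n$ is a \emph{maximum class} of dimension $d$ if $|\cC|=N=\Phi_d(n)$ and the projection of $\cC$ to any $d+1$ coordinates misses some pattern. We regard $\cC$ as an induced subgraph of the hypercube.
\end{defi}

Chamber graphs in general position are of this form, because $d+1$ hyperplanes have fewer than $2^{d+1}$ chambers. From now on $\cC$ is a maximum class with $n\ge d\ge1$, and $e(S)$ is the number of edges inside $S\subseteq\cC$. Put $\cX:=\binom{[n]}{\le d}$, and $\|B\|:=\sum_{A\in B}|A|$ for $B\subseteq\cX$.

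For $F\subseteq\binom{[n]}r$ let $\mu(F)$ be its density in its layer and $\nabla F$ its lower shadow. We use three classical facts; see \cite{Frankl}. First, $\mu(\nabla F)\ge\mu(F)$. Second, shifting does not increase $|\nabla F|$. Third, by the Kruskal--Katona theorem in Lov\'asz's form, a down-set in $\cX$ of size $\Phi_d(k)$, $k\ge d-1$, has at most $\binom kd$ members of size $d$.

Call $B\subseteq\cX$ a \emph{basis for $S$} if the monomials $x^A=\prod_{i\in A}x_i$, $A\in B$, restrict to a basis of $\R^S$. Its \emph{excess} is $\exc(B):=\|B\|-e(S)$.

\begin{lem}\label{lem:basis}
Every $S\subseteq\cC$ has a basis that is a down-set and minimizes $\|\cdot\|$ among all bases for $S$.
\end{lem}

\begin{proof}
If $|A|>d$, the indicator of some pattern on $A$ vanishes on $\cC$. This expresses $x^A$ by monomials of lower degree, so the monomials from $\cX$ span $\R^S$. Order the monomials by degree and then lexicographically, and keep those that are not combinations of earlier ones on $S$. This greedy basis has minimum weight. Multiplying a relation by a new variable shows that supersets of discarded sets are discarded.
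\end{proof}

\begin{lem}\label{lem:close}
If $B,B'$ are bases for $S$, then $\exc(B)\ge0$ and $|B\setminus B'|\le2(\exc(B)+\exc(B'))$.
\end{lem}

\begin{proof}
Let $M$ be the $S\times\cX$ matrix of values of the monomials. Put $\cX_i:=\{A\in\cX:i\notin A\}$, and let $r_i$ be the rank of the columns in $\cX_i$. These columns are constant on edges of direction $i$, so $S$ has at most $|S|-r_i$ such edges. Hence
\begin{equation}\label{eq:exc}
0\le\sum_{i=1}^n\bigl(r_i-|B\cap\cX_i|\bigr)\le\exc(B).
\end{equation}

Put $q:=\frac12(1_B+1_{B'})\in\R^\cX$. By the Cauchy--Binet formula and the AM--GM inequality, the function
\[
t\longmapsto\log\det\bigl(M\diag(e^{t_A})M^{\mathsf T}\bigr)-\langle t,q\rangle
\]
is bounded below on $\R^\cX$. So its gradient tends to zero along some sequence. The gradient has entries $Q_{AA}-q_A$, where $Q$ is the orthogonal projection onto the row space of $M\diag(e^{t_A/2})$. In the limit we get an orthogonal projection $Q$ with diagonal $q$, whose principal submatrix $Q_i$ on $\cX_i$ has rank at most $r_i$. The eigenvalues of $Q_i$ lie in $[0,1]$, so
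\[
\sum_{A\in\cX_i,\ A'\notin\cX_i}Q_{AA'}^2=\tr(Q_i-Q_i^2)\le r_i-\tr Q_i .
\]
Sum over $i$. By \eqref{eq:exc}, the right side adds up to at most $\frac12(\exc(B)+\exc(B'))$. Every unordered pair of distinct sets occurs on the left. So the left side adds up to at least $\frac12\sum_Aq_A(1-q_A)=\frac14|B\setminus B'|$.
\end{proof}

\begin{lem}\label{lem:slice}
Let $F,G\subseteq\binom{[n]}r$ with $r\ge1$, and write $\varepsilon(F):=\mu(\nabla F)-\mu(F)$. Then
\[
\mu(F)\mu(G)-\mu(F\cap G)\le\sqrt{r/8}\,\bigl(\varepsilon(F)+\varepsilon(G)\bigr).
\]
\end{lem}

\begin{proof}
Put $\gamma_r:=\sqrt{r/8}$ and $s:=\varepsilon(F)+\varepsilon(G)$. The left side is at most $\frac14$, so we may assume $s\le1/(4\gamma_r)$.

Let $F_t\subseteq\binom{[n]\setminus\{t\}}{r-1}$ be the link of a uniformly random $t\in[n]$. The density of $\nabla F$ is at least $\mu(F_t)$ both among the sets avoiding $t$ and among those containing $t$. Thus
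\begin{equation}\label{eq:link}
\mu(F_t)\le\mu(\nabla F).
\end{equation}
So the centred variables $X=\mu(F_t)-\mu(F)$ and $Y=\mu(G_t)-\mu(G)$ satisfy $(\varepsilon(F)-X)(\varepsilon(G)-Y)\ge0$. Taking expectations gives $-\E XY\le\varepsilon(F)\varepsilon(G)\le s/(16\gamma_r)$.

The left side of the lemma equals $-\E XY$ plus the mean of the same expression for $F_t,G_t$. This mean is $0$ if $r=1$. Otherwise it is at most $\gamma_{r-1}s$ by induction, since $\E\,\varepsilon(F_t)=\varepsilon(F)$. Finally, $\gamma_{r-1}+1/(16\gamma_r)\le\gamma_r$.
\end{proof}

\section{Bounds for all $n$ and $d$}

\begin{prop}\label{prop:compare}
Let $\cC=S\sqcup T$. There are down-sets $\cD,\cE\subseteq\cX$ with $|\cD|=|S|$, $|\cE|=|T|$,
\[
\|\cX\|-\|\cD\|-\|\cE\|\le|\partial S|\qquad\text{and}\qquad|\cD\cap\cE|\le4|\partial S|.
\]
\end{prop}

\begin{proof}
By the Sauer--Shelah lemma, deleting a coordinate maps $\cC$ onto at most $\Phi_d(n-1)$ points. So each direction has at least $\Phi_{d-1}(n-1)$ edges, and $e(\cC)\ge\|\cX\|$. Therefore $\|\cX\|-e(S)-e(T)\le|\partial S|$. Let $\cD,\cE$ be the bases for $S,T$ given by Lemma~\ref{lem:basis}. Their excesses are nonnegative, which gives the first inequality.

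The $\cC\times\cX$ matrix of values of the monomials is invertible. Its Laplace expansion along the rows in $S$ gives a partition $\cX=B\sqcup B'$ into bases for $S$ and $T$. Then $\exc(B)+\exc(B')\le|\partial S|$. Since $\cD$ and $\cE$ have minimum excess, Lemma~\ref{lem:close} yields
\[
|\cD\cap\cE|\le|\cD\setminus B|+|\cE\setminus B'|\le4\exc(B)+4\exc(B')\le4|\partial S|.\qedhere
\]
\end{proof}

Let $a_r,b_r$ be the densities of $\cD,\cE$ in layer $r$. Both are nonincreasing in $r$. Put $\sigma_r:=a_r+b_r-1$, and let $R$ be the size of a uniformly random member of $\cX$. Then $\E\sigma_R=0$, and the first inequality of the proposition reads
\begin{equation}\label{eq:cov}
|\partial S|\ge-N\Cov(R,\sigma_R)=N\sum_{r=1}^d\E[\sigma_R1_{R<r}].
\end{equation}
All summands are nonnegative. Keeping only the last gives
\begin{equation}\label{eq:top}
|\partial S|\ge|\cD^{<d}|+|\cE^{<d}|-\Phi_{d-1}(n),
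\end{equation}
where the superscript restricts to sets of size less than $d$.

\begin{thm}\label{thm:uniform}
Let $S\subseteq\cC$ with $|S|\le N/2$. Then $|\partial S|\ge\frac{\sqrt d}{11n}|S|$. If $|S|=\Phi_d(k)$ with $k\ge d-1$, then also $|\partial S|\ge\frac1{50\sqrt d}\Phi_{d-1}(k)$.
\end{thm}

\begin{proof}
Put $\Delta_r:=\sigma_{r-1}-\sigma_r\ge0$. Chebyshev's sum inequality, followed by Lemma~\ref{lem:slice} in each layer, gives
\begin{equation}\label{eq:layers}
\frac{|S||T|}N\le\sum_{r=0}^d\binom nra_rb_r\le|\cD\cap\cE|+\sqrt{d/8}\sum_{r=1}^d\binom nr\Delta_r .
\end{equation}
We claim that for $1\le r\le d$,
\[
\Cov(R,1_{R\ge r})\ge\Pr[R<r]\sum_{i\ge r}\Pr[R\ge i]\ge\frac d{4n}\Pr[R=r].
\]
The first inequality follows from $R=\sum_{i\ge1}1_{R\ge i}$. For the second, note that $\Pr[R<r]\ge\frac rn\Pr[R=r]$. Put $h:=\lceil d/2\rceil$. Then $\Pr[R\ge h]\ge\frac12$, because $\binom ni\le\binom n{d-i}$ for $i<h$. If $r\le h$, the sum is therefore at least $(h-r+1)/2$, and $r(h-r+1)\ge h$. If $r>h$, use $x(1-x)\ge\frac12\min(x,1-x)$ with $x=\Pr[R<r]$. This proves the claim.

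Since $-\Cov(R,\sigma_R)=\sum_r\Delta_r\Cov(R,1_{R\ge r})$, inequality \eqref{eq:cov} bounds the last sum in \eqref{eq:layers} by $\frac{4n}d|\partial S|$. Hence
\[
\frac{|S|}2\le\Bigl(4+\frac{\sqrt2\,n}{\sqrt d}\Bigr)|\partial S|\le\frac{11n}{2\sqrt d}|\partial S|.
\]

For the second statement we use
\begin{equation}\label{eq:ratio}
\frac{k+1}{2d}\le\frac{\Phi_d(k)}{\Phi_{d-1}(k)}\le\frac{k+1}d\qquad(k\ge d-1).
\end{equation}
The left inequality follows by summing $(k+1)\binom ki=(i+1)\bigl(\binom ki+\binom k{i+1}\bigr)$ over $i<d$. The right one follows from $\binom kd=\frac{k-d+1}d\binom k{d-1}$. Now $|\cD^{<d}|\ge\Phi_{d-1}(k)$ by Kruskal--Katona, and $|\cE^{<d}|\ge|T|\Phi_{d-1}(n)/N$. So \eqref{eq:top} and \eqref{eq:ratio} give, for sets $S$ of any density,
\begin{equation}\label{eq:small}
|\partial S|\ge\Bigl(1-2\,\frac{k+1}{n+1}\Bigr)\Phi_{d-1}(k).
\end{equation}
This suffices when $k+1\le0.49(n+1)$. Otherwise the first statement and \eqref{eq:ratio} give the factor $0.49/(22\sqrt d)>1/(50\sqrt d)$.
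\end{proof}

The three-dimensional mixing bound of \cite{Marc} now extends to a bound polynomial in both $n$ and $d$.

\begin{cor}
The lazy simple random walk on $\cC$ has $\varepsilon$-mixing time $O\bigl(dn^2\log(2dN/\varepsilon)\bigr)$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:close} gives $e(S)\le d|S|$. So the side of a cut with fewer vertices has degree sum at most $2d|S|+|\partial S|\le23n\sqrt d\,|\partial S|$. By Cheeger's inequality the spectral gap is $\Omega(1/(dn^2))$, and every stationary probability is at least $1/(2dN)$.
\end{proof}

\section{The limit problem}

In this section all sets and functions of several variables are symmetric under permutations of the coordinates, and $\mu$ also denotes Lebesgue measure. Monotonicity is always meant in the weak sense.

\begin{defi}
Let $\Omega$ be a probability space, by default $[0,1]$, and let $W\subseteq\Omega^d$ be measurable. Write $v(W)$ for its measure and $W_x:=\{y:(x,y)\in W\}$. Call $y\in\Omega^{d-1}$ \emph{mixed} if the fibre $\{x:(x,y)\in W\}$ has measure strictly between $0$ and $1$. The \emph{cost} $c(W)$ is the measure of the mixed points, and
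\[
I_d(\alpha):=\inf\{c(W):v(W)=\alpha\}.
\]
\end{defi}

By Fubini's theorem $c(W)=\int c(W_x)\,dx$, and $c(W)=0$ forces $v(W)\in\{0,1\}$. The \emph{reflection} $\{\mathbf 1-x:x\notin W\}$ has the same cost as $W$ and complementary volume. The \emph{threshold sets} $\{x:\text{at least $j$ coordinates are less than }p\}$ show that $I_d(\alpha)\le J_d(\alpha)\le\alpha^{1-1/d}$.

For a down-set $W$ put $g(x):=\mu(W_x)$. Then
\begin{equation}\label{eq:LW}
c(W)=g(0+)-g(1-),\qquad g(1-)\le v(W),\qquad g(0+)\ge v(W)^{1-1/d},
\end{equation}
the last by the Loomis--Whitney inequality \cite{LW}.

\begin{lem}\label{lem:limit}
Consider a sequence of pairs $F,G\subseteq\binom{[n]}d$ with $n\to\infty$, $\mu(F)\to\alpha$, $\mu(G)\to1-\alpha$ and $\mu(F\cap G)\to0$. Some down-set $W\subseteq[0,1]^d$ of volume $\alpha$ satisfies
\[
c(W)\le\liminf\bigl(\mu(\nabla F)+\mu(\nabla G)-1\bigr).
\]
Moreover, $I_d$ is lower semicontinuous and each of its values is attained by a down-set.
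\end{lem}

\begin{proof}
For $i<j$, shift $F$ towards $i$ and $G$ towards $j$. The shadows do not grow. Neither does $|F\cap G|$, since the overlap on each pair $\{A\cup\{i\},A\cup\{j\}\}$ becomes as small as possible. We may therefore assume that $F$ is shifted down and $G$ is shifted up.

Up to measure $O(1/n)$, the boxes of side $1/n$ indexed by the members of $F$ form a down-set, and those indexed by $G$ form an up-set. By Helly's selection theorem, along a subsequence realizing the lower limit, they converge in $L^1$ to a down-set $W$ and to its complement. By \eqref{eq:link}, for almost every $x$ we have $1-\lim\mu(\nabla G)\le\mu(W_x)\le\lim\mu(\nabla F)$. Now use \eqref{eq:LW}.

For the last statement, take any sets $W^m$ with $v(W^m)\to\alpha$. Sample sufficiently many independent points, let $F$ consist of the $d$-subsets lying in $W^m$, and let $G$ be its complement. Almost surely, all members of $\nabla F\cap\nabla G$ are mixed. The law of large numbers and the first part give a down-set of volume $\alpha$ and cost at most $\liminf c(W^m)$.
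\end{proof}

\subsection{Dimension three}

\begin{prop}\label{prop:three}
$I_3(\alpha)=J_3(\alpha)=\min\{\alpha^{2/3},\ 2p(1-p),\ (1-\alpha)^{2/3}\}$, where $3p^2-2p^3=\alpha$.
\end{prop}

\begin{proof}
Let $W\subseteq(0,1)^3$ be a down-set of cost $c$. As $J_3\le\frac12$, we may assume $c<\frac12$. Let $F$ and $G$ be the sets of pairs whose fibres are full and empty, respectively. If $(x,y)\in F$, $(x',y')\in G$ and $x'\le x$, then $(x',y,y')$ lies both in $W$ and outside it. So $F\subseteq[0,s]^2$ and $G\subseteq[s,1]^2$ for some $s$. After reflection we may assume $s\le\frac12$.

Since $c=1-\mu(F)-\mu(G)$, the set $[s,1]^2\setminus G$ has measure at most $z^2:=c-2s(1-s)$, where $z\ge0$. In particular $s\le s_0$, where $s_0<\frac12$ solves $2s_0(1-s_0)=c$. Classify the points of $W$ by the number of coordinates below $s$, and apply Loomis--Whitney to those with none. This gives
\[
v(W)\le h(s):=s^3+3s^2(1-s)+3sz^2+z^3 .
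\]
On $[0,s_0)$ we have
\[
h''(s)=-6+24s+6z+3(1-2s)^2/z\ge-6+24s+6\sqrt2(1-2s)>0.
\]
So $v(W)\le\max\{h(0),h(s_0)\}=\max\{c^{3/2},3s_0^2-2s_0^3\}$, which implies $c\ge J_3(v(W))$.
\end{proof}

\begin{cor}\label{cor:quad}
For $d\ge3$ we have $I_d(\alpha)\ge\alpha(1-\alpha)/\beta_d$ with $\beta_d=\sqrt{(d-1)/8}$. For $d=4$ one may take $\beta_4=(1+\sqrt2)/4$.
\end{cor}

\begin{proof}
For $d=3$ use $8\alpha(1-\alpha)^3\le1$ and, with $q=1-p$, $\alpha(1-\alpha)=(pq)^2(3+4pq)\le pq$. For a down-set of volume $\alpha$ and cost $c$ in higher dimension, induction gives
\[
\alpha(1-\alpha)=\int g(1-g)+\Var g\le\beta_{d-1}c+c^2/4 .
\]
The assertion is trivial unless $c\le1/(4\beta_d)$. So any $\beta_d\ge\beta_{d-1}+1/(16\beta_d)$ works.
\end{proof}

\subsection{Variations of a minimizer}

Let $d\ge3$, and let $W$ be a down-set of volume $v\in(0,1)$ and cost $c=I_d(v)$. We take $W$ open in $(0,1)^d$. We extend it to a down-set of $[0,1]^d$ as follows: a point belongs to $W$ if for every small $\eta>0$ there is $\epsilon>0$ such that replacing its ones by $1-\eta$ and its zeros by $\epsilon$ gives a point of $W$. Then $c=\mu(W_0)-\mu(W_1)$. Put $u:=\mu(W_0)$.

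For $y\in[0,1]^{d-1}$ let $\theta(y)$ be the length of the fibre over $y$, and put $m_s(y):=|\{i:y_i\le s\}|$. Both functions are decreasing in $y$. Define measures on $[0,1]^{d-1}$ by
\[
\pi_i(h):=(d-1)\int h(i,z)\,dz\quad(i=0,1),\qquad\Lambda:=\mu+\pi_0+\pi_1 .
\]
Let $w,w_0,w_1,\omega$ be the images of $\mu,\pi_0,\pi_1,\Lambda$ under $\theta$, restricted to $(0,1)$. The mass of $w$ is $c$, and the mass of $w_i$ is $(d-1)c(W_i)$. We record two facts.
\begin{itemize}
\item[(F1)] The measures $w_0$ and $w_1$ are not both zero. Otherwise $\mu(W_0)=1$ and $\mu(W_1)=0$, so that $c=1>v^{1-1/d}$.
\item[(F2)] If $w$ vanishes on an open interval, then $W_x$ is constant on it, because nested open down-sets of equal measure coincide. The constancy extends to $0$ or $1$ if that is an endpoint. In particular, $w_0$ and $w_1$ vanish on the interval as well.
\end{itemize}

For $\phi\in C_c^\infty(0,1)$, reweight $[0,1]$ by the density $1+\epsilon\phi'$. The resulting volume $v_\epsilon$ and cost $c_\epsilon$ are polynomials in $\epsilon$. The integral of $\phi'$ over the fibre is $\phi(\theta)$, so their derivatives at $0$ are $d\,w(\phi)$ and $(w_0-w_1)(\phi)$. As $w\ne0$, there is a Lagrange multiplier $\lambda$ with
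\begin{equation}\label{eq:lagrange}
w_0-w_1=\lambda w .
\end{equation}
Reweighting can thus correct a small error in volume, at a first-order price of $\lambda/d$ per unit. Put $\cL:=\pi_0-\pi_1-\lambda\mu$.

\begin{lem}\label{lem:first}
Every down-set $L$ with $W_1\subseteq L\subseteq W_0$ satisfies $\cL(L)\ge(d-1)c-\lambda v$. Equality holds for $L=\{\theta>x\}$, $0<x<1$.
\end{lem}

\begin{proof}
Add to $[0,1]$ a point $*$ of probability $\epsilon$. Put $(*,y)$ into the set if $y\in L$, reading any further $*$ in $y$ as $1$. The volume grows by $\epsilon d(\mu(L)-v)+O(\epsilon^2)$. A point without $*$ is mixed only if it lies in $W_0\setminus W_1$. A point $(*,z)$ is mixed only if $(0,z)\in L$ and $(1,z)\notin L$. So the cost grows by at most $\epsilon\bigl((\pi_0-\pi_1)(L)-(d-1)c\bigr)+O(\epsilon^2)$. Restoring the volume gives the inequality.

By \eqref{eq:lagrange}, $\cL(\{\theta>x\})$ does not depend on $x$. For all but countably many $x$ it equals $\cL(W_x)=(d-1)c(W_x)-\lambda\mu(W_x)$, whose mean is $(d-1)c-\lambda v$.
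\end{proof}

Call $\Gamma=L\setminus L'$ \emph{balanced} if $L'\subseteq L$ both attain equality in Lemma~\ref{lem:first}. The preimage under $\theta$ of any interval in $(0,1)$ is balanced. Applying the lemma to $L'\cup Z$, where $Z$ is down-closed in $\Gamma$, we obtain for every balanced $\Gamma$
\begin{equation}\label{eq:balanced}
\cL(\Gamma)=0,\qquad\cL(1_\Gamma h)\ge0\quad\text{if $h$ is bounded and decreasing on }\Gamma .
\end{equation}

On $\{0<\theta<1\}$, disintegrate $\cL=\int\cL_\tau\,d\omega(\tau)$ with $\cL_\tau$ carried by $\{\theta=\tau\}$, and put $f_\tau(s):=\cL_\tau(m_s)$. Since $\cL_\tau(1)=0$, the limits $f_\tau(0+)$ and $f_\tau(1-)$ are the densities $dw_0/d\omega$ and $dw_1/d\omega$.

\begin{lem}\label{lem:convex}
For $\omega$-almost every $\tau$, the function $f_\tau$ is nonnegative and convex on $(0,1)$, and $f_\tau(\tau)=0$.
\end{lem}

\begin{proof}
Nonnegativity follows from \eqref{eq:balanced}. Let $\Gamma=\{s<\theta\le s'\}=L\setminus L'$, where $0<s<s'<1$, $L=\{\theta>s\}$ and $L'=\{\theta>s'\}$.

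For convexity, take $0\le\psi\in C_c^\infty(0,1)$ and let $\Psi$ apply $x\mapsto x+\epsilon\psi(x)$ to every coordinate, with $\epsilon>0$ small. Its Jacobian for each of $\mu,\pi_0,\pi_1$ is $\prod_i(1+\epsilon\psi'(y_i))$. So
\[
\cL(\Psi\Gamma)=\epsilon\,\cL\Bigl(1_\Gamma\sum_i\psi'(y_i)\Bigr)+O(\epsilon^2).
\]
The set $Z_1:=\Gamma\setminus\Psi\Gamma=\Gamma\cap\Psi L'$ is down-closed in $\Gamma$. Also $\Psi\Gamma\setminus\Gamma=\Psi Z_2$, where $Z_2:=\Gamma\setminus\Psi^{-1}L$ is up-closed in $\Gamma$ and $\Lambda(Z_2)\le\Lambda(L)-\Lambda(\Psi^{-1}L)=O(\epsilon)$. By \eqref{eq:balanced},
\[
\cL(\Psi\Gamma)=-\cL(Z_1)+\cL(Z_2)+O(\epsilon^2)\le O(\epsilon^2).
\]
Now $\sum_i\psi'(y_i)=-\int\psi''(x)m_x(y)\,dx$, and $s,s'$ were arbitrary. So $\int\psi''f_\tau\ge0$ for almost every $\tau$. Using a countable dense set of $\psi$ and the right-continuity of $f_\tau$, we get convexity.

For the last assertion, let $y\le y'$ be points of $\Gamma$. No coordinate has $y_i\le s$ and $y_i'>s'$. Indeed $(s,y')\in W$, and exchanging $s$ with $y_i'$ would give $(y_i',y)\in W$, contrary to $\theta(y)\le s'$. So the increasing function
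\[
\tilde m(y'):=\max\{m_s(y):y\in\Gamma,\ y\le y'\}
\]
lies between $m_s$ and $m_{s'}$ on $\Gamma$. The same is true of $m_\theta(y):=m_{\theta(y)}(y)$. As $\cL(1_\Gamma\tilde m)\le0$, we get
\[
\cL(1_\Gamma m_\theta)\le(1+|\lambda|)\,\Lambda\bigl(1_\Gamma(m_{s'}-m_s)\bigr).
\]
Sum this over finer and finer partitions of an interval. The right side tends to zero, because $\{y_i=\theta(y)\in(0,1)\}$ meets each line in direction $i$ at most once and is therefore $\Lambda$-null. Hence $\int f_\tau(\tau)\,d\omega\le0$.
\end{proof}

Define a positive measure on $(0,1)^2$ by $K(d\tau,dx):=\omega(d\tau)f_\tau''(dx)$, and write $K(\phi,\psi):=\iint\phi(\tau)\psi(x)\,dK$. For test functions, $-K(\phi,\psi)=\cL\bigl(\phi(\theta)\sum_i\psi'(y_i)\bigr)$. This is the mixed second derivative of $(\text{cost})-\frac\lambda d(\text{volume})$ under the density $1+\epsilon\phi'+\epsilon'\psi'$. So $K$ is symmetric, and minimality gives
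\begin{equation}\label{eq:second}
K(\phi,\phi)\le0\qquad\text{if }w(\phi)=0 .
\end{equation}
If moreover $I_d-h$ has a local minimum at $v$ for a smooth function $h$, then $c_\epsilon-h(v_\epsilon)$ has one at $\epsilon=0$. In that case
\begin{equation}\label{eq:touch}
\lambda=d\,h'(v)\qquad\text{and}\qquad K(\phi,\phi)\le-d^2h''(v)\,w(\phi)^2\quad\text{for all }\phi .
\end{equation}

Lemma~\ref{lem:convex} implies
\begin{gather*}
\int_{(0,\tau)}x\,f_\tau''(dx)\le f_\tau(0+)\le\int_{(0,\tau]}x\,f_\tau''(dx),\\
\int_{(\tau,1)}(1-x)\,f_\tau''(dx)\le f_\tau(1-)\le\int_{[\tau,1)}(1-x)\,f_\tau''(dx).
\end{gather*}
Thus $x(1-x)$ is $K$-integrable, and by approximation \eqref{eq:second} and \eqref{eq:touch} hold for all Borel functions $\phi(x)=O(x(1-x))$. Put $\phi_s(x):=x1_{x\le s}$ and $\psi_r(x):=(1-x)1_{x>r}$. For $0<s\le r<1$, the displayed bounds and the symmetry of $K$ give
\begin{equation}\label{eq:blocks}
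K(\phi_s,\phi_s)\ge w_0(\phi_s),\quad K(\psi_r,\psi_r)\ge w_1(\psi_r),\quad K(\phi_s,\psi_r)\le\min\{w_1(\phi_s),w_0(\psi_r)\}.
\end{equation}

\begin{lem}\label{lem:concave}
On $(0,1)$, the function $I_d$ is concave and $I_d(\alpha)\alpha^{1/d-1}$ is nonincreasing. Every minimizer satisfies $\lambda v\le(d-1)c$ and $I_d(\alpha)\le c+\frac\lambda d(\alpha-v)$ for all $\alpha\in(0,1)$.
\end{lem}

\begin{proof}
If $I_d$ dips below a chord $h$, then $I_d-h$ has an interior local minimum. There \eqref{eq:touch} and \eqref{eq:blocks} give $w_0=w_1=0$, contrary to (F1).

By \eqref{eq:LW}, the function $I_d(\alpha)\alpha^{1/d-1}$ lies between $1-\alpha^{1/d}$ and $1$. If it is not nonincreasing, it therefore has a local minimum of value less than $1$ at some $v$. Apply \eqref{eq:touch} with $h(\alpha)=c(\alpha/v)^{1-1/d}$, so that $\lambda>0$. Choose $s$ with $Y:=w(\phi_s)>0$. Then
\[
\lambda Y\le w_0(\phi_s)\le K(\phi_s,\phi_s)\le\lambda Y^2/v,
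\]
so $Y\ge v$. But $Y\le\int x\,dw=v-\mu(W_1)$. Hence $\mu(W_1)=0$ and $c=u\ge v^{1-1/d}$, a contradiction.

The last statement follows from the first two and $I_d(v_\epsilon)\le c_\epsilon=c+\frac\lambda d(v_\epsilon-v)+O(\epsilon^2)$.
\end{proof}

\subsection{Optimality of threshold sets}

\begin{prop}\label{prop:rigid}
If $\lambda\ge0$ and $\lambda(2c-u+v)<(d-1)c$, then $W$ is a threshold set up to a null set.
\end{prop}

\begin{proof}
Let $s$ and $t$ be the infimum and the supremum of the support of $w$. If $s=t$, we are done by (F2). Assume $s<t$. We shall contradict \eqref{eq:second}.

Take $\phi=\phi_{s'}$ and $\psi=\psi_r$ with $s'\le r$, $Y:=w(\phi)>0$ and $X:=w(\psi)>0$. Put $\rho:=w_0(\phi)/Y$, $\rho':=w_0(\psi)/X$ and $\gamma:=K(\phi,\psi)/(XY)$. By \eqref{eq:lagrange}, both $\rho$ and $\rho'$ are at least $\lambda$. Applying \eqref{eq:second} to $\phi/Y-\psi/X$ and using \eqref{eq:blocks}, we get
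\begin{equation}\label{eq:star}
\frac\rho Y+\frac{\rho'-\lambda}X\le2\gamma,\qquad\gamma\le\min\Bigl\{\frac{\rho-\lambda}X,\ \frac{\rho'}Y\Bigr\}.
\end{equation}
If $\rho=0$, then $\lambda=0$, and the choice $r=s'$ gives $w_0=w_1=0$. So $\rho>0$ by (F1). Now \eqref{eq:star} implies $Y\ge X/2$ and $\frac\rho{\rho'}+\frac{\rho'-\lambda}{\rho-\lambda}\le2$. The latter forces $\rho'\le\rho$, since otherwise the second term is at least $\rho'/\rho$.

\begin{claim}\label{cl:atoms}
We have $0<s<t<1$, both $s$ and $t$ are atoms of $w$, and $w_0\{s\}>2\lambda\,w\{s\}$.
\end{claim}

\begin{proof}
Fix $r\in(s,t)$ and let $s'\downarrow s$ in $Y\ge X/2$. This shows that $s>0$ is an atom. From now on take $\phi=\phi_s$, so that $Y=s\,w\{s\}$ and $\rho=w_0\{s\}/w\{s\}$.

By $\rho'\le\rho$ and (F2), we have $(\rho w-w_0)(\psi_r)\ge0$ for all $r\in[0,1)$. As $\psi_0+\int_0^1(1-r)^{-2}\psi_r\,dr=1$, the mass of $w_0$ is at most $\rho c$. On the other hand, $W_0=\{\theta>s/2\}$. So by Lemma~\ref{lem:first} this mass is $(d-1)c(W_0)=(d-1)c+\lambda(u-v)$, which exceeds $2\lambda c$ by hypothesis. Thus $\rho>2\lambda$.

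Finally, \eqref{eq:star} gives $\rho\le2\rho'$ and $\rho'-\lambda\le\rho X/Y$. So $X\ge Y(\frac12-\lambda/\rho)>0$ for all $r\in(s,t)$. Let $r\uparrow t$.
\end{proof}

By (F2), moving a coordinate within $[0,s)$ or within $(t,1]$ does not affect membership in $W$. For every function $h$ with this invariance,
\begin{equation}\label{eq:traces}
\pi_0(h)=\frac{\mu(hm_s)}s,\qquad\pi_1(h)=\frac{\mu\bigl(h\,(d-1-m_t)\bigr)}{1-t}.
\end{equation}
Let $l$ be the essential supremum of $m_s$ on $\{\theta=s\}$. As $\rho>0$, we have $l\ge1$. Below, coordinates are listed in increasing order, with $x_0=0$ and $x_{d+1}=y_d=1$. We write $x[j\to\xi]$ for $x$ with $x_j$ replaced by $\xi$.

\begin{claim}\label{cl:slab}
For $1\le j\le l$, the set $\Gamma_j:=\{0<\theta<1,\ m_\theta=j-1\}$ is $\mu$-null.
\end{claim}

\begin{proof}
The function $m_\theta$ is decreasing, so $\cL(\{0<\theta<1,\ m_\theta\ge i\})\ge0$ for each $i\ge1$. These numbers add up to $\int f_\tau(\tau)\,d\omega=0$. Hence each $\Gamma_j$ is balanced.

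Suppose $\mu(\Gamma_j)>0$ for some $j\le l$. Put $a:=l+1$. For $r\in[0,1]$ and $r'\in(0,s)$ define
\begin{align*}
Z^+&:=\{x\notin W:\ x_j<r,\ x[j\to x_{j-1}]\in W\},\\
Z^-&:=\{x\in W:\ r'<x_a<s\le x_{a+1},\ x[a\to s]\notin W\}.
\end{align*}
Both $W\cup Z^+$ and $W\setminus Z^-$ are down-sets. Moreover, no $x'\in Z^-$ lies below an $x\in Z^+$. Indeed, the invariance above gives $x_j\ge s$ and $x[j\to\max(x_{j-1},x_j')]\in W$, and this point would dominate $x'[a\to s]\notin W$. So $W':=(W\setminus Z^-)\cup Z^+$ is a down-set.

Put $\Gamma:=\{\theta=s,\ m_s=l\}$. The fibres of $Z^+$ along $x_j$ and of $Z^-$ along $x_a$ have lengths
\[
H^+(y)=1_{\Gamma_j}(y)\bigl(\min(y_j,r)-\theta(y)\bigr)_+,\qquad H^-(y)=\int_{r'}^s1_\Gamma(y)1_{y_l<\xi}\,d\xi
\]
for $\Lambda$-almost every $y$. Choose $r,r'$ with $\mu(H^+)=\mu(H^-)>0$. Then $v(W')=v$ and
\[
c(W')\le\mu(W_0')-\mu(W_1')=c+\cL(H^+)-\cL(H^-).
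\]
The function $H^+$ is increasing on $\Gamma_j$, so $\cL(H^+)\le0$. On $\Gamma$, the $l$ coordinates below $s$ range freely over $[0,s)$, and under $\pi_0$ one of them is $0$. Hence for $0<\xi<s$,
\[
\cL(1_\Gamma1_{y_l<\xi})=(\xi/s)^l\bigl(\cL(\Gamma)+(s/\xi-1)\pi_0(\Gamma)\bigr).
\]
Here $\cL(\Gamma)\ge0$ by \eqref{eq:balanced} and the choice of $l$, while $\pi_0(\Gamma)>0$ by \eqref{eq:traces}. So $\cL(H^-)>0$ and $c(W')<c$, which is impossible.
\end{proof}

It follows that $m_s=l$ almost everywhere on $\{\theta=s\}$, and so $\rho=l/s$. The proof of Claim~\ref{cl:slab} used only the two atoms and not the sign of $\lambda$. Applied to the reflection of $W$, it shows that $m_t$ is almost everywhere constant on $\{\theta=t\}$.

The claim also says that on the simplex $0<x_1<\dots<x_d<1$, the function $1_W$ is constant along almost every segment in each of the first $l$ directions. As $W$ is an open down-set, membership there depends only on $x_{l+1},\dots,x_d$.

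Choose $y$ uniformly from $\{\theta=t\}$, and put $m:=m_s(y)$. Given the other coordinates, the $l$ smallest form an independent uniform sample from $[0,\xi]$, where $\xi:=\min(t,y_{l+1})$. If $\xi>s$, then $m$ has conditional law $\Bin(l,s/\xi)$. If $\xi<s$, then $m$ is determined and exceeds $l$. In both cases the conditional mean of $m(m-1)$ is at least $\frac{l-1}l$ times the square of the conditional mean of $m$. By Jensen's inequality,
\begin{equation}\label{eq:var}
\E m-\Var m\le(\E m)^2/l .
\end{equation}
This is strict if $\E m=l$, because $m$ is not almost surely equal to $l$.

Let $r\uparrow t$ in \eqref{eq:star}. Then $X=(1-t)w\{t\}$, $\gamma=K\{(t,s)\}/(w\{s\}w\{t\})$ and $\rho'=\E m/s$. Since $m_t$ is constant on $\{\theta=t\}$ and $\cL(\{\theta=t\})=0$, formula \eqref{eq:traces} gives
\[
\omega\{t\}f_t(s)=\cL(1_{\theta=t}\,m_s)=w\{t\}\Var m/s.
\]
The function $f_t$ is convex and decreasing on $(0,t]$, so $s f_t''\{s\}\le f_t(0+)-f_t(s)$. Therefore
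\[
s\,K\{(t,s)\}\le w\{t\}\,\frac{\E m-\Var m}s\le w\{t\}\,\frac{\rho'^2}\rho,\qquad\text{that is,}\qquad\gamma\le\frac{\rho'^2}{\rho Y}.
\]
Put $z:=\rho'/\rho\le1$. Dividing the first inequality of \eqref{eq:star} by $\gamma$ and using $\rho>2\lambda$, we obtain
\[
2\ge\frac1{z^2}+\frac{\rho'-\lambda}{\rho-\lambda}\ge\frac1{z^2}+1-2(1-z)\ge2 .
\]
The last inequality is strict if $z<1$. If $z=1$, then $\E m=l$ and the first one is strict. This contradiction proves the proposition.
\end{proof}

\begin{thm}\label{thm:profile}
Let $d\ge3$ and $0<\alpha\le\frac12$. Then
\[
\min\bigl\{J_d(\alpha),\ \tfrac12\alpha^{1-1/d}\bigr\}\le I_d(\alpha)=I_d(1-\alpha)\le J_d(\alpha),
\]
and in particular $I_d\ge J_d/2$. Moreover, $I_d(\alpha)=J_d(\alpha)$ in each of the following cases:
\begin{itemize}
\item[(a)] $d=3$;
\item[(b)] $\alpha=\frac12$;
\item[(c)] $d$ is sufficiently large and $\alpha\ge e^{-d/50}$.
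\end{itemize}
\end{thm}

\begin{proof}
Take a minimizer. Reflection changes the sign of $\lambda$, so we may assume $\lambda\ge0$ and $v\in\{\alpha,1-\alpha\}$. If $c<\frac12\alpha^{1-1/d}$, then $2c<u$ by \eqref{eq:LW}. Since $\lambda v\le(d-1)c$, Proposition~\ref{prop:rigid} applies and gives $c=J_d(\alpha)$. This proves the displayed bound. Case (a) is Proposition~\ref{prop:three}.

For (c), consider the threshold set with $p=\frac25$ and $j=\lceil d/2\rceil$, and put $b:=\Pr[\Bin(d,\frac25)=j]$. Its cost is $(\frac54+o(1))b$. Its volume is $\alpha_0=(3+o(1))b$, and $\alpha_0\le0.96^{d/2}\le e^{-d/50}$. So $I_d(\alpha)<\frac12\alpha^{1-1/d}$ at $\alpha_0$, and by Lemma~\ref{lem:concave} at all larger $\alpha$.

We turn to (b). For $d\ge11$, Lemma~\ref{lem:binomial} gives $J_d(\frac12)\le\frac{252}{1024}<\frac14$, so the displayed bound suffices.

For $5\le d\le10$ it is enough, by Proposition~\ref{prop:rigid}, to show that $\lambda<(d-1)/2$. Otherwise Lemma~\ref{lem:concave} and Corollary~\ref{cor:quad}, used at $\frac13$, give
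\[
c\ge A_d:=\frac29\sqrt{\frac8{d-1}}+\frac{d-1}{12d}.
\]
But $c\le B_d:=\max_p\binom{d-1}{j-1}p^{j-1}(1-p)^{d-j}$ for $j=\lceil d/2\rceil$, where the maximum is at $p=\frac{j-1}{d-1}$. These bounds are incompatible:
\[
\begin{array}{c|cccccc}
d&5&6&7&8&9&10\\\hline
A_d\ge&0.380&0.350&0.328&0.310&0.296&0.284\\
B_d\le&0.375&0.346&0.313&0.294&0.274&0.261
\end{array}
\]

Finally let $d=4$. In \eqref{eq:J} we have $p_2>0.385$, so $c\le3\cdot0.385\cdot0.615^2<0.437$. Corollary~\ref{cor:quad} gives $I_4(\frac38)>0.388$, so $\lambda<1.57$ by Lemma~\ref{lem:concave}. Also $u-v\ge2^{-3/4}-\frac12>c/5$. Hence $\lambda(2c-u+v)<1.57\cdot1.8\,c<3c$, and Proposition~\ref{prop:rigid} applies.
\end{proof}

\section{The optimal constant}

\begin{prop}\label{prop:construct}
Fix $d\ge3$, $\alpha\in(0,1)$ and $\delta>0$. For all large $n$, some arrangement of $n$ hyperplanes in general position in $\R^d$ has a set $S$ of chambers with
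\[
\bigl||S|/N-\alpha\bigr|<\delta\qquad\text{and}\qquad|\partial S|\le\bigl(I_d(\alpha)+\delta\bigr)\binom n{d-1}.
\]
\end{prop}

\begin{proof}
Let $W$ be a minimizing down-set of volume $\alpha$, extended as above. The empirical measure of a large sample gives a finitely supported probability measure $\nu$ on $(0,1)$ such that $\nu^d(W)$ and $\nu^{d-1}(W_0\setminus W_1)$ are within $\delta/2$ of $\alpha$ and $I_d(\alpha)$. Choose a \emph{separator} between each two consecutive atoms of $\nu$. For $x\in\R$, let $\bar x$ be the atom lying in the same interval between separators. Implied constants below depend only on $d$ and $\nu$.

Identify $\R^d$ with the space of monic real polynomials $P$ of degree $d$. The \emph{auxiliary} hyperplanes are $P^{(i)}(\tau)=0$, where $\tau$ is a separator and $0\le i<d$. There are $O(1)$ of them. The remaining, \emph{main} hyperplanes are $P(t_e)=0$, for generic reals $t_e$ such that the distribution of the $\bar t_e$ tends to $\nu$. The main hyperplanes are in general position.

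Suppose that $P$ has real roots $x_1,\dots,x_d$ and lies on no auxiliary hyperplane. Descartes' rule of signs is exact for real-rooted polynomials: the number of roots above $\tau$ is the number of sign changes in $P(\tau),P'(\tau),\dots,P^{(d)}(\tau)$. So the auxiliary sign vector of $P$ determines the multiset $\{\bar x_1,\dots,\bar x_d\}$. Call a sign vector \emph{good} if it arises from such a $P$ with $(\bar x_1,\dots,\bar x_d)\in W$.

Any $d-1$ main hyperplanes meet in a \emph{main line} $\{(t-x)Q(t):x\in\R\}$, where $Q$ has the corresponding $t_e$ as its roots. This line crosses $P^{(i)}(\tau)=0$ at $x=\tau+iQ^{(i-1)}(\tau)/Q^{(i)}(\tau)$, read as $x=\tau$ for $i=0$. These are distinct rational functions of the roots, since $Q=(t-y)^{d-1}$ gives $\tau+\frac i{d-i}(\tau-y)$. By genericity, the crossings are transversal, distinct, and different from the main vertices. We may therefore perturb the auxiliary hyperplanes to put the whole arrangement in general position, without changing the sign vectors at the main vertices or their sequence along any main line.

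Let $S$ consist of the chambers whose auxiliary sign vector is good. Since $W$ is a down-set, goodness changes at most once along a main line. It changes only if the rounded roots of $Q$ form a point of $W_0\setminus W_1$.

By deletion and restriction, hyperplanes in general position cut a relatively open convex set into as many pieces as there are flats meeting it, the whole space included. Applied to the good auxiliary chambers, this shows that $|S|$ is the number of good main vertices up to $O(n^{d-1})$. Applied to the auxiliary facets between a good and a bad chamber, it shows that $|\partial S|$ is the total number of changes along main lines up to $O(n^{d-2})$. Hence
\[
|S|=\bigl(\nu^d(W)+o(1)\bigr)\binom nd,\qquad|\partial S|\le\bigl(\nu^{d-1}(W_0\setminus W_1)+o(1)\bigr)\binom n{d-1}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Fix $d\ge3$ and $D\in(0,1)$, and put $C_d(D):=I_d(D)D^{1/d-1}$. Every subset $S$ of a maximum class of dimension $d$ with $|S|=\Phi_d(k)\le DN$, $k\ge d-1$, satisfies
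\[
|\partial S|\ge\bigl(C_d(D)-o(1)\bigr)\Phi_{d-1}(k)
\]
as $n\to\infty$, uniformly in the class and in $S$. The constant is best possible, already for chamber graphs of arrangements in general position. Furthermore,
\[
C_3(D)=J_3(D)D^{-2/3}\qquad\text{and}\qquad C_d(\tfrac12)=\kappa_d=2^{1-1/d}J_d(\tfrac12).
\]
\end{thm}

\begin{proof}
It suffices to treat sequences with $|S|/N\to\alpha\in[0,D]$. If $\alpha=0$, then $k=o(n)$, and \eqref{eq:small} gives the bound because $C_d(D)\le1$.

If $\alpha>0$, then $\Phi_{d-1}(k)\sim\alpha^{1-1/d}\binom n{d-1}$, and we may assume $|\partial S|=O(n^{d-1})$. Let $F,G$ be the $d$th layers of the down-sets of Proposition~\ref{prop:compare}. Their densities tend to $\alpha$ and $1-\alpha$, and $|F\cap G|=O(n^{d-1})$. By \eqref{eq:top} and Lemma~\ref{lem:limit},
\[
|\partial S|\Big/\binom n{d-1}\ge\mu(\nabla F)+\mu(\nabla G)-1-o(1)\ge I_d(\alpha)-o(1).
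\]
Lemma~\ref{lem:concave} gives $I_d(\alpha)\ge C_d(D)\alpha^{1-1/d}$, which proves the inequality.

Optimality follows from Proposition~\ref{prop:construct} with $\alpha\uparrow D$, as $I_d$ is concave and hence continuous. The explicit values come from Theorem~\ref{thm:profile}.
\end{proof}

In dimension $3$, the constant $C_3(D)$ equals $1$ for $D\le0.323\ldots$ and then decreases to $2^{-1/3}$ at $D=\frac12$. For every fixed $d\ge3$, the theorem and \eqref{eq:ratio} also show that the smallest edge expansion of a chamber graph in general position is $\bigl(2dJ_d(\frac12)+o(1)\bigr)/n$. The coefficient is asymptotic to $\sqrt{8d/\pi}$.

\section{Concluding Remarks and Further Directions}

Theorem~\ref{thm:main} identifies the best constant at every density. For $d\ge4$, however, we have not evaluated $I_d$ everywhere. Outside the cases settled by Theorem~\ref{thm:profile} we know it only within a factor of $2$.

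\begin{conj}
$I_d=J_d$ for every $d\ge4$.
\end{conj}

It would be enough to remove the upper bound on $\lambda$ from Proposition~\ref{prop:rigid}. Our proof moves only the two extreme atoms of $w$, and for larger $\lambda$ further variations seem to be needed.

Our examples have $n$ much larger than $d$. We do not know whether Theorem~\ref{thm:uniform} has the right order when $n$ is proportional to $d$.

\section*{Appendix}

\begin{lem}\label{lem:binomial}
For odd $d\ge3$ we have $J_d(\frac12)=2^{1-d}\binom{d-1}{(d-1)/2}$, and for even $d\ge4$ we have $J_d(\frac12)\le J_{d-1}(\frac12)$. Moreover, $J_d(\frac12)\sim\sqrt{2/(\pi d)}$.
\end{lem}

\begin{proof}
Put $a:=j$ and $b:=d+1-j$. The $j$th term of \eqref{eq:J} is $1/d$ times the density of the beta distribution with parameters $a,b$ at its median. The median lies between the mode and the mean $a/(d+1)$; see \cite{GM}. (For $a=1$ this is the inequality $(1+1/b)^b\ge2$.) So the term is at least
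\[
\frac{(d-1)!}{(d+1)^{d-1}}\,e^{h(a)+h(b)},\qquad h(x):=(x-1)\log x-\log\Gamma(x).
\]
Since $h''(x)=x^{-1}+x^{-2}-\sum_{i\ge0}(x+i)^{-2}>0$, this expression is smallest at $a=b=\frac{d+1}2$. Thus
\[
J_d(\tfrac12)\ge2^{1-d}\,\frac{(d-1)!}{\Gamma(\frac{d+1}2)^2}.
\]
For odd $d$, the term $j=\frac{d+1}2$ attains this bound.

For $d=2j$, the $j$th term is at most its value at $p=\frac{j-1}{2j-1}$. That value is $\binom{2j-2}{j-1}(p(1-p))^{j-1}\le J_{d-1}(\frac12)$. The asymptotic formula follows from these bounds and Stirling's formula.
\end{proof}

\end{document}
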